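# Propagation of Autocorrelation from Durations to Counts and Squared Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic autocovariances of counts generated by dependent durations. For durations that are measurable functions of a long-memory Gaussian series and independent noise, with any Hermite rank, we prove Blackwell's renewal theorem with its exact remainder. It follows that the lag-$k$ autocovariance of the counts in intervals of width $\Delta$ is asymptotic to $\lambda^4\Delta^2\gamma(\lambda\Delta k)$, where $\lambda$ is the intensity and $\gamma$ is the autocovariance function of the durations. We also show that the counts have a spectral density with the corresponding pole at zero. These results apply to the Long Memory Stochastic Duration model with only a finite variance. The Autoregressive Conditional Duration ACD(1,1) model with tail index $\kappa>1$ obeys a different law: the autocovariances of its counts are asymptotic to a positive multiple of $k^{1-\kappa}$, even when those of its durations decay geometrically. In the pure-jump price model, the same laws hold for squared returns and realized volatility.

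*KEYWORDS*: Long Memory Stochastic Duration, Autoregressive Conditional Duration, Renewal Theorem, Hermite Rank, Spectral Density.

## 1 Introduction

Persistence in financial volatility is usually diagnosed from a power-law decay in the autocorrelations of squared returns, or from a pole in their spectrum. It is natural to ask whether models for the times between trades produce these features. The leading candidates are the Autoregressive Conditional Duration (ACD) model of Engle and Russell (1998) and the Long Memory Stochastic Duration (LMSD) model of Deo, Hsieh and Hurvich (2010). Deo, Hurvich, Soulier and Wang (2006), henceforth DHSW, begin by observing that the decay rate of the autocorrelations of squared returns had been left undetermined by Engle and Russell. We find this rate, with its constant, for both models.

Let $\cdots<t_0\le 0<t_1<\cdots$ be the event times of a point process $N$, with durations $\tau_k=t_k-t_{k-1}$. For a fixed $\Delta>0$, the *counts* are $N_k=N((k-1)\Delta,k\Delta]$. The counts are stationary under a measure $P$, and the durations are stationary under its Palm distribution $P^0$. Write
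$$\mu=E^0\tau_0,\qquad \lambda=1/\mu,\qquad \gamma(k)=\mathrm{Cov}^0(\tau_0,\tau_k),\qquad S_n=\tau_1+\cdots+\tau_n,$$
and let $U=\sum_{n\ge1}P^0(S_n\in\cdot)$ be the renewal measure. For $k\ge2$, Campbell's formula gives
$$\mathrm{Cov}(N_0,N_k)=\lambda\int_0^\Delta\big\{U((k-1)\Delta+s,\,k\Delta+s]-\lambda\Delta\big\}\,ds.\tag{1}$$
The autocovariance of the counts is thus the *error term* in Blackwell's theorem, $U(t,t+\Delta]\to\lambda\Delta$.

Earlier work on these models concerns the cumulative count $N(t)=N(0,t]$. Daley, Rolski and Vesilo (2000) bound the growth of its variance from below. DHSW prove that $\mathrm{Var}\,N(t)\sim Ct^{2d+1}$ for LMSD durations with memory parameter $d$ and all moments, and that $\mathrm{Var}\,N(t)\sim Ct$ for ACD(1,1) durations with $8+\delta$ moments. Limit theorems for $N(t)$ are given by Cao, Hurvich and Soulier (2012) and Csáki, Csörgő and Kulik (2013). Such results do not determine the autocovariances. Indeed, Deo, Hsieh, Hurvich and Soulier (2007) note that passing from $\mathrm{Var}\,N(t)$ to the usual definition of long memory requires a power-law decay to be assumed. Power-law autocovariances, in turn, do not imply a power-law spectrum (Gubner 2005).

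The remainder in Blackwell's theorem is classical for independent heavy-tailed durations (see Frenk 1987), and Heath, Resnick and Samorodnitsky (1998) use such a remainder to find the autocovariances of ON/OFF processes. Berbee (1979) and Lalley (1986) extend Blackwell's theorem to weakly dependent sequences. The closest result under long memory appears to be that of Thomassey, Lachièze-Rey and Shapira (2026), who find the low-frequency spectrum of the set $\{n+B(n)\}$, where $B$ is fractional Brownian motion. There the characteristic functions are explicit, and the Gaussian increments are not positive. We know of no earlier exact remainder for positive long-memory durations.

In this paper, we obtain that remainder for a general class of Gaussian-subordinated durations (Theorem 1). It is a multiple of $\gamma(\lambda t)$, so the autocovariance function itself propagates to the counts, whatever the Hermite rank. We then establish the pole in the spectral density (Theorem 2), which is the starting assumption of log-periodogram and local Whittle estimation. The LMSD model is a special case (Theorem 3).

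Next, we show that ACD(1,1) counts have hyperbolically decaying autocovariances for every tail index $\kappa>1$ (Theorem 4). Finally, we transfer these results to squared returns and realized volatility (Theorem 5).

## 2 Theorems on the propagation of autocorrelation

Let $He_j$ denote the Hermite polynomials. The *Hermite rank* of $f$ is the least $j\ge0$ with $E[f(Z)He_j(Z)]\ne0$, where $Z$ is standard normal.

**Theorem 1.** *Let $\tau_k=G(h_k,\epsilon_k)>0$, where $G$ is measurable, and suppose that under $P^0$ the following conditions hold.*

*i) $\{h_k\}$ is a stationary Gaussian series with zero mean and unit variance. For some $D\in(0,1)$ and $c,c'>0$, its autocovariances satisfy $r_h(k)\sim ck^{-D}$, and it has a spectral density that is at least $c'|x|^{D-1}$ on $[-\pi,\pi]$.*

*ii) The $\epsilon_k$ are i.i.d. and independent of $\{h_k\}$, and $E^0(\tau_0^2\mid h_0)$ has finite moments of all orders.*

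*iii) $E^0(\tau_0\mid h_0)-\mu$, as a function of $h_0$, has Hermite rank $m$ with $mD<1$.*

*iv) $\limsup_{|u|\to\infty}|E^0e^{iu\tau_0}|<1$.*

*Put $d=(1-mD)/2$, so that $\gamma(k)\sim C_\gamma k^{2d-1}$ with $C_\gamma>0$. Then for every $\Delta>0$,*
$$U(t,t+\Delta]-\lambda\Delta\sim\lambda^3\Delta\,\gamma(\lfloor\lambda t\rfloor),\qquad t\to\infty,\tag{2}$$
*and under $P$,*
$$\mathrm{Cov}(N_0,N_k)\sim\lambda^4\Delta^2\gamma(\lfloor\lambda\Delta k\rfloor)\sim C_Nk^{2d-1},\qquad C_N=\lambda^{3+2d}\Delta^{1+2d}C_\gamma.\tag{3}$$

**Theorem 2.** *Under the conditions of Theorem 1, the counts have a spectral density $f_N$ that is continuous on $[-\pi,\pi]\setminus\{0\}$. Suppose in addition that*

*v) $r_h(k+1)-r_h(k)=O(k^{-1-D})$.*

*Then $f_N(x)\sim\pi^{-1}\Gamma(2d)\cos(\pi d)\,C_N|x|^{-2d}$ as $x\to0$.*

**Remark:** Conditions i) and v) hold for every invertible long-memory ARFIMA series and for fractional Gaussian noise with Hurst index above $1/2$. The lower bound on the spectral density is not assumed by DHSW. Summing (3) gives $\mathrm{Var}\,N(t)\sim Ct^{2d+1}$, including for $m\ge2$, where the partial sums of the durations have non-Gaussian limits.

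**Remark:** No continuity of $G$ is needed, so regime-switching models are covered. Cramér's condition iv) holds whenever $\tau_0$ has an absolutely continuous component. It cannot simply be dropped, since (2) fails for integer-valued durations.

The proofs start from the following identity, in which the series for $U$ is recentered at both ends before anything is estimated. Let $\mathcal C=\lambda(\delta_0+U+\check U)-\lambda^2\mathrm{Leb}$ be the covariance measure of $N$, where $\check U$ is the reflection of $U$.

**Lemma 1.** *Suppose that $U$ is finite on bounded sets. Let $\cdots<s_0\le0<s_1<\cdots$ be a point process that is jointly stationary with $N$, with finite intensity $\lambda_*$ and Palm expectation $E^*$. Let $M_j$ be the restriction of $N-\lambda\,\mathrm{Leb}$ to $(s_{j-1},s_j]$. For bounded measurable $\varphi$ with compact support,*
$$\mathcal C(\varphi)=\lambda_*\sum_{j\in\mathbb Z}E^*\iint\varphi(y-x)\,M_0(dx)\,M_j(dy).$$

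### 2.1 LMSD Process

The LMSD durations are $\tau_k=e^{\sigma h_k}\epsilon_k$, where $\sigma>0$, the series $\{h_k\}$ satisfies i) with $D=1-2d$, and the $\epsilon_k>0$ are i.i.d. and independent of $\{h_k\}$.

**Theorem 3.** *If $E^0\epsilon_0^2<\infty$, the LMSD process satisfies the conditions of Theorem 1 with $m=1$, and*
$$\mathrm{Cov}(N_0,N_k)\sim\lambda^2\Delta^2\sigma^2\,r_h(\lfloor\lambda\Delta k\rfloor).$$
*If v) also holds, then $f_N(x)\sim C|x|^{-2d}$ as $x\to0$, with $C>0$.*

### 2.2 ACD(1,1) Process

The ACD(1,1) durations are the stationary solution of
$$\tau_k=\psi_k\epsilon_k,\qquad \psi_k=\omega+\alpha\tau_{k-1}+\beta\psi_{k-1},$$
with $\omega,\alpha>0$, $\beta\ge0$ and $\alpha+\beta<1$. We assume that the $\epsilon_k$ are i.i.d. with mean one and a continuous, strictly positive density on $(0,\infty)$. We also assume that $E^0(\alpha\epsilon_0+\beta)^\kappa=1$ for some $\kappa>0$, and that $\epsilon_0$ has a finite moment of some order greater than $\kappa$. Exponential, Weibull and gamma shocks satisfy these assumptions for all parameter values.

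By convexity, $\kappa>1$. By Kesten (1973) and Goldie (1991), $P^0(\psi_0>x)\sim c_\psi x^{-\kappa}$ with $c_\psi>0$. Define
$$Y=\sum_{k\ge1}\epsilon_k\prod_{1\le j<k}(\alpha\epsilon_j+\beta),\qquad C_\kappa=\frac{c_\psi}{\kappa-1}\,E^0\big[Y^\kappa-(Y-\epsilon_1)^\kappa\big].$$

**Theorem 4.** *For the ACD(1,1) process, $0<C_\kappa<\infty$, and for every $\Delta>0$,*
$$U(t,t+\Delta]-\lambda\Delta\sim\lambda^2\Delta\,C_\kappa\,t^{1-\kappa},\qquad \mathrm{Cov}(N_0,N_k)\sim\lambda^3\Delta^{3-\kappa}C_\kappa\,k^{1-\kappa}.$$

**Remark:** For $\kappa<2$, the counts have long memory with $d=1-\kappa/2$, so the lower bound that follows from Daley, Rolski and Vesilo (2000) is attained. For $\kappa>2$, $\gamma(k)$ decays like $(\alpha+\beta)^k$, yet the autocovariances of the counts are hyperbolic. The analogue of (3) therefore fails for this model.

## 3 Autocorrelation of Squared Returns

In the pure-jump model (Oomen 2006; Deo, Hsieh and Hurvich 2010), the log price moves by $e_j$ at time $t_j$. The $e_j$ are i.i.d. and independent of $N$, with zero mean, variance $\sigma_e^2>0$ and finite fourth moment. Let $R_k$ be the return over $((k-1)\Delta,k\Delta]$, and let $RV_k=\sum_{j=(k-1)\ell+1}^{k\ell}R_j^2$ be the realized volatility over $\ell$ intervals.

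**Theorem 5.** *As $k\to\infty$,*
$$\mathrm{Cov}(R_0^2,R_k^2)\sim\begin{cases}\sigma_e^4\,C_N\,k^{2d-1}&\text{under the conditions of Theorem 1},\\ \sigma_e^4\,\lambda^3\Delta^{3-\kappa}C_\kappa\,k^{1-\kappa}&\text{under the conditions of Theorem 4}.\end{cases}$$
*In the first case, the spectral density of $\{R_k^2\}$ is $\sigma_e^4f_N$ plus a constant. The same statements hold for $\{RV_k\}$, with $\Delta$ replaced by $\ell\Delta$.*

**Proof:** Given $N$, the $R_k^2$ are independent with means $\sigma_e^2N_k$. They have finite variance because $EN_0^2<\infty$. Hence $\mathrm{Cov}(R_0^2,R_k^2)=\sigma_e^4\mathrm{Cov}(N_0,N_k)$ for $k\ne0$. The same argument applies to $RV_k$. $\Box$

Thus both models predict a power law for the autocorrelations of squared returns. The exponent is set by the dependence of the durations in the LMSD model, and by their tail in the ACD(1,1) model. The sampling distribution of estimators of these exponents is not addressed here.

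## 4 Appendix: Proofs

The positive constants $C$ and $c$ may change from line to line, but never depend on $n,t,u$ or $\theta$. Except in the proof of Theorem 4, a bound involving $p$ holds for every $p\geq2$, with $C$ depending on $p$. Put $H=1/2+d$, so that $mD=2-2H$.

For Theorems 1 and 2 we use Lemma 1 with $s_j=t_j$. For $n\ge-1$, define the finite signed measure
$$\nu_n(\varphi)=E^0\iint\varphi(y-x)\,M_0(dx)\,M_{n+1}(dy).$$
If $\varphi$ is supported in $(0,\infty)$, then
$$U(\varphi)-\lambda\int\varphi=\sum_{n\ge-1}\nu_n(\varphi).\tag{4}$$
For $n\ge0$, write $y-x=(t_0-x)+S_n+(y-t_n)$. This gives $\int e^{ius}\nu_n(ds)=e^{iun\mu}g_n(u)$, where
$$g_n(u)=E^0\big[A_u(\tau_0)\,B_u(\tau_{n+1})\,e^{iu(S_n-n\mu)}\big],$$
$$A_u(\tau)=1-\lambda\int_0^\tau e^{ius}ds,\qquad B_u(\tau)=e^{iu\tau}-\lambda\int_0^\tau e^{ius}ds.$$
For $n\geq1$, set $F_n(\theta)=n^{mD}g_n(\theta n^{-H})$. Since $A_0(\tau)=B_0(\tau)=-\lambda(\tau-\mu)$, we have $F_n(0)=\lambda^2n^{mD}\gamma(n+1)\to\lambda^2C_\gamma$. The main estimates are collected in the next lemma, which is proved last.

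**Lemma 2.** *Under i)–iv), $U$ is finite on bounded sets, each $g_n$ is $C^1$ on $\mathbb R$ and $C^2$ away from zero, and for $n\ge1$:*

*a) $|g_n(u)|+|g_n'(u)|+|g_n''(u)|\le Cn^{-p}$ for $|u|\ge n^{-1/4}$.*

*b) $|F_n(\theta)|+|F_n'(\theta)|+|\theta F_n''(\theta)|\le C(1+|\theta|)^{-p}$ for $0<|\theta|\le n^{H-1/4}$.*

*c) For each $\theta$, $F_n(\theta)-F_{n'}(\theta)\to0$ as $n\to\infty$ with $n'/n\to1$.*

*d) If v) holds, then $|g_{n+1}(u)-g_n(u)|\le Cn^{-1-mD}$ for all $u$.*

**Proof of Theorem 1:**

Let $t$ be large. Let $\varphi$ be the convolution of the uniform density on $[-1/t,1/t]$ with the indicator of either $[-1/t,\Delta+1/t]$ or $[1/t,\Delta-1/t]$. These two functions bound $1_{(0,\Delta]}$ from above and below, and their integrals are $\Delta\pm2/t$. Put $\varphi_t=\varphi(\cdot-t)$. Since $mD<1$, (2) will follow from (4) once we show that
$$\sum_{n\ge-1}\nu_n(\varphi_t)\sim\lambda^3\Delta\,C_\gamma(\lambda t)^{-mD}.\tag{5}$$
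The terms $n=-1,0$ are bounded by $CE^0[(1+\tau_0+\tau_1);\,\tau_0+\tau_1\ge t-1]=O(1/t)$, so they are negligible.

Let $\hat\varphi(u)=\int\varphi(s)e^{-ius}ds$. This function and its first two derivatives are bounded by $C\min(1,|u|^{-1},tu^{-2})$, so their integrals are $O(\log t)$. For $n\ge1$, Fourier inversion gives
$$\nu_n(\varphi_t)=\frac{n^{H-2}}{2\pi}\int\Phi_n(\theta)e^{-i\theta y_n}d\theta,\qquad \Phi_n(\theta)=\hat\varphi(\theta n^{-H})F_n(\theta),\quad y_n=\frac{t-n\mu}{n^H}.\tag{6}$$
Put $c_{n,t}=1+n^{-p}\log t$. By Lemma 2 a) and b), for $|y|\ge1$,
$$\int|\Phi_n|+\sup|\Phi_n'|\le Cc_{n,t},\qquad \int_{|\theta|>1/|y|}|\Phi_n''|\le Cc_{n,t}(1+\log|y|).$$
When $|y_n|\ge1$, integrate by parts once in (6), and a second time on $\{|\theta|>1/|y_n|\}$. The integral is then at most $Cc_{n,t}y_n^{-2}(1+\log|y_n|)$. Hence, for all $n\ge1$,
$$|\nu_n(\varphi_t)|\le Cc_{n,t}\,n^{H-2}(1+|y_n|)^{-3/2}.\tag{7}$$

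By (7), the terms with $n\le\lambda t/2$ or $n\ge2\lambda t$ sum to $O(t^{5(H-1)/2}+t^{-3/2}\log t)=o(t^{-mD})$. For $K\geq1$, the other terms with $|n-\lambda t|>Kt^H$ sum to at most $CK^{-1/2}t^{-mD}$ in absolute value.

It remains to treat the window $|n-\lambda t|\le Kt^H$. Let $n_0=\lfloor\lambda t\rfloor$. By Lemma 2 b) and the Arzelà–Ascoli theorem, every sequence $t\to\infty$ has a subsequence along which $F_{n_0}$ converges locally uniformly to a continuous integrable function $F$, with $F(0)=\lambda^2C_\gamma$. By Lemma 2 c), $F_n$ has the same limit for all $n$ in the window.

Let $q(y)=(2\pi)^{-1}\int F(\theta)e^{-i\theta y}d\theta$. By (6), Lemma 2 a) and dominated convergence,
$$\nu_n(\varphi_t)=n_0^{H-2}\{\Delta\,q(y_n)+o(1)\},$$
uniformly in the window, for every $K$. The function $q$ is continuous, and (7) shows that $|q(y)|\le C(1+|y|)^{-3/2}$. Therefore $\int q=F(0)$.

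Up to a uniform $o(1)$, the $y_n$ form a grid of mesh $\mu n_0^{-H}$. Passing to the limit in the Riemann sum and then letting $K\to\infty$ gives
$$n_0^{mD}\sum_n\nu_n(\varphi_t)\to\lambda\Delta\int q=\lambda^3\Delta\,C_\gamma.$$
The limit does not depend on the subsequence. This proves (5) and hence (2). Equation (3) follows from (1). $\Box$

**Proof of Theorem 2:**

Let $\Lambda(s)=(\Delta-|s|)_+$, so that $\mathrm{Cov}(N_0,N_k)=\mathcal C(\Lambda(\cdot-k\Delta))$. By Lemma 2 a) and b), $\int|\hat\Lambda g_n|=O(n^{H-2})$, which is summable. In Lemma 1, term $-j$ is the reflection of term $j$. Hence
$$\mathrm{Cov}(N_0,N_k)=\int\hat\Lambda(u)\,\mathcal B(u)\,e^{-iuk\Delta}du,$$
$$\mathcal B(u)=\frac{\lambda}{2\pi}\Big\{\int e^{ius}\nu_{-1}(ds)+2\,\mathrm{Re}\sum_{n\ge0}e^{iun\mu}g_n(u)\Big\}.$$
By Lemma 2 a), $\mathcal B$ is bounded and continuous outside any neighborhood of zero. Thus
$$f_N(x)=\Delta^{-1}\sum_{j\in\mathbb Z}(\hat\Lambda\mathcal B)\big((x+2\pi j)/\Delta\big)$$
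is the spectral density, and it is continuous for $x\ne0$. As $x\to0$, $f_N(x)=\Delta\,\mathcal B(x/\Delta)(1+o(1))+O(1)$.

Now assume v), fix $K$, and let $u\to0$. For $1\le n\le K/|u|$ we have $|u|n^H\to0$ uniformly, so Lemma 2 b) gives $g_n(u)=n^{2d-1}\{F_n(0)+o(1)\}$. Therefore
$$|u|^{2d}\,\mathrm{Re}\sum_{n\le K/|u|}e^{iun\mu}g_n(u)\to\lambda^2C_\gamma\int_0^K\cos(\mu s)\,s^{2d-1}ds.$$
The partial sums of $e^{iun\mu}$ are $O(1/|u|)$. By summation by parts and Lemma 2 d), the terms with $n>K/|u|$ sum to $O(K^{-mD}|u|^{-2d})$. Letting $K\to\infty$ gives
$$\mathcal B(u)\sim\pi^{-1}\lambda^{3+2d}C_\gamma\,\Gamma(2d)\cos(\pi d)\,|u|^{-2d}.\qquad\Box$$

**Proof of Theorem 3:**

We have $E^0(\tau_0^2\mid h_0)=e^{2\sigma h_0}E^0\epsilon_0^2$, which gives ii). The centered exponential function has Hermite rank one, and $\tau_0$ has a density, which gives iii) and iv). Finally, $\gamma(k)=\mu^2(e^{\sigma^2r_h(k)}-1)$ for $k\ne0$. $\Box$

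**Proof of Theorem 4:**

In this proof $1<p<\kappa$. Since $\tau_k\ge\omega\epsilon_k$, $U$ is finite on bounded sets.

*Step 1: regeneration.* We use the splitting method of Nummelin (1978) for the Markov chain $\psi_{k+1}=\omega+(\alpha\epsilon_k+\beta)\psi_k$. Choose $R$ so large that $\omega+(\alpha+\beta)R<R$ and that $c_*=\omega+\beta R+1$ satisfies $c_*+1\le R$. From any point of $[\omega,R]$, the transition density is at least some $\delta\in(0,1)$ on $J=[c_*,c_*+1]$.

When $\psi_k\le R$ and $\psi_{k+1}\in J$, use an auxiliary uniform variable to declare step $k$ a *regeneration*, with probability $\delta$ divided by the transition density. Given a regeneration, $\psi_{k+1}$ is uniform on $J$ and independent of the past. The corresponding duration is bounded, and it is a sum of two positive parts:
$$\tau_k=\frac{c_*-\omega-\beta\psi_k}{\alpha}+\frac{\psi_{k+1}-c_*}{\alpha}.$$
Place a cut point $s_j$ between these parts. Under the Palm distribution of the cut points, the cycles between them are i.i.d.

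Let $T$ be the length of a cycle and $K$ its number of events. With positive probability $K=1$, and then $T=((1-\beta)\psi-\omega)/\alpha$ with $\psi$ distributed on $J$ with a density. So the law of $T$ has an absolutely continuous component.

Condition on $\psi_1=x$. Let $K'$ be the first regeneration step after step 1, and let $L=\tau_1+\cdots+\tau_{K'}$. For a large constant $c_1$, there is $\varrho<1$ such that
$$E^0[\psi_{k+1}+c_1;\text{ no regeneration at step }k\mid\psi_k]\le\varrho(\psi_k+c_1).$$
This follows from the choice of $R$ when $\psi_k>R$, and from $\delta>0$ otherwise. Hence $P^0(K'\ge k\mid\psi_1=x)\le Cx\varrho^k$.

Write $\psi_k=x\Pi_k+\psi_k^\circ$, where $\Pi_k=\prod_{1\le j<k}(\alpha\epsilon_j+\beta)$. Since $\|\alpha\epsilon_0+\beta\|_p<1$ for every $p<\kappa$, both $\|Y\|_p$ and $\sup_k\|\psi_k^\circ\|_p$ are finite. By Hölder's inequality,
$$\Big\|\sum_{k\le K'}\psi_k^\circ\epsilon_k\Big\|_p\le C\sum_k\min(1,Cx\varrho^k)^c\le C(1+\log^+x).$$
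Moreover $K'\to\infty$ as $x\to\infty$, because $\psi_k\ge x\Pi_k$. Thus
$$\sup_{x\ge\omega}\|L/x\|_p<\infty,\qquad L/x\to Y\ \text{ in probability as }x\to\infty.\tag{8}$$
In particular, $T$ has all moments of order less than $\kappa$, and $K$ has all moments.

*Step 2: reduction to a single cycle.* Apply Lemma 1 to the cut points, with $\varphi=1_{(t,t+\Delta]}$. The terms with $j<0$ vanish. Since $\lambda_*E^*(T-s)_+=P(s_1>s)$, the term $j=0$ equals
$$\lambda^2\int_t^{t+\Delta}P(s_1>s)\,ds+O\big(E^*[K^2;T\ge t]\big).\tag{9}$$
The error is $O(t^{-p})$ for every $p<\kappa$, by Hölder's inequality.

The terms with $j\ge1$ sum to $\lambda_*(\nu^-*U_T*\nu^+)(t,t+\Delta]$. Here $U_T$ is the renewal measure of $T$, including its atom at zero. The measure $\nu^+$ is the mean of $M_0$ viewed forward from the start of the cycle, and $\nu^-$ is its mean viewed backward from the end. Both have total mass $E^*K-\lambda E^*T=0$.

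Say that a signed measure $\nu$ on $[0,\infty)$ has *order $p$* if $|\nu|[x,x+1]\le C(1+x)^{-p}$. Since $p>1$, this property is preserved by convolution. The measures $\nu^\pm$ have order $p$, since $|\nu^\pm|[x,x+1]\le E^*[K+\lambda;T\ge x]$.

We use the following coupling theorem (Thorisson 1983; Thorisson 2000, Chapter 10). Suppose that two renewal processes have the same interval law, that this law has an absolutely continuous component, and that the intervals and both delays have finite $p$-th moments. Then the laws of their forward recurrence times at $x$ differ by $O(x^{-p})$ in total variation. Consequently, if $\mathcal E$ is the standard exponential law, $V=(\delta_0-\mathcal E)*U_T$ has order $p$.

Let $a(x)=\nu^-[0,x]=-\nu^-(x,\infty)$. Laplace transforms show that $\nu^-=(\delta_0-\mathcal E)*(\nu^-+a\,\mathrm{Leb})$. So
$$\nu^-*U_T*\nu^+=\nu^-*V_1+(a*V_1)\,\mathrm{Leb},\qquad V_1=V*\nu^+,$$
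where $V_1$ has order $p$ and total mass zero. The first term has order $p$. For the second, note that $|a(x)|\le C(1+x)^{1-p}$, and that $|a(t-s)-a(t)|\le C(1+s)t^{-p}$ for $s\le t/2$. Therefore
$$a*V_1(t)=\int_{[0,t/2]}\{a(t-s)-a(t)\}V_1(ds)-a(t)V_1(t/2,\infty)+\int_{(t/2,t]}a(t-s)V_1(ds)$$
is $O(t^{-p}\log t+t^{2-2p})$. Taking $p$ close to $\kappa$, we see that the terms with $j\ge1$, and the error in (9), are $o(t^{1-\kappa})$.

*Step 3: the tail of $s_1$.* Let $\zeta$ be an independent uniform variable on $(0,1)$, and let $\Theta$ be the distance from $\zeta\tau_1$ to the next cut point. By the Palm inversion formula,
$$P(s_1>t)=\lambda E^0[\psi_1\,\Xi(\psi_1,t)],\qquad \Xi(x,t)=E^0[\epsilon_1;\,\Theta>t\mid\psi_1=x].$$
We always have $\Theta\le L$. If $x>R$, then $\Theta=L-\zeta x\epsilon_1+O(1)$.

Put $Y^*=Y-\zeta\epsilon_1$, which has a continuous law. By (8), $\Xi(ty,t)\to E^0[\epsilon_1;\,yY^*>1]$ locally uniformly in $y>0$. Since $\epsilon_1$ has a moment of order greater than $\kappa$, Hölder's inequality and (8) give some $q>\kappa-1$ with $\Xi(x,t)\le C\min(1,(x/t)^q)$ and $E^0[\epsilon_1Y^q]<\infty$.

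By this bound and the tail of $\psi_1$, the regions $\psi_1<\eta t$ and $\psi_1>t/\eta$ contribute at most $C(\eta^{q+1-\kappa}+\eta^{\kappa-1})t^{1-\kappa}$. Hence
$$t^{\kappa-1}P(s_1>t)\to\lambda c_\psi\kappa\int_0^\infty y^{-\kappa}E^0[\epsilon_1;\,yY^*>1]\,dy=\frac{\lambda c_\psi\kappa}{\kappa-1}E^0\big[\epsilon_1(Y^*)^{\kappa-1}\big].$$
The limit is positive and finite, and integrating over $\zeta$ shows that it equals $\lambda C_\kappa$. Since $\mathcal C(\varphi)=\lambda\{U(t,t+\Delta]-\lambda\Delta\}$, the theorem follows from (9) and (1). $\Box$

**Proof of Lemma 1:**

Let each of $\eta_1,\eta_2$ be either $N$ or Leb. Campbell's formula for the points $s_j$ (see Baccelli and Brémaud 2003, Chapter 1) gives
$$E\int_{(0,1]}\int\varphi(y-x)\,\eta_2(dy)\,\eta_1(dx)=\lambda_*E^*\int_{(s_{-1},s_0]}\int\varphi(y-x)\,\eta_2(dy)\,\eta_1(dx).$$
In the four cases, the left side equals $\lambda(\delta_0+U+\check U)(\varphi)$, $\lambda\int\varphi$, $\lambda\int\varphi$ and $\int\varphi$. These are finite with $|\varphi|$ in place of $\varphi$. Combine them with weights $1,-\lambda,-\lambda,\lambda^2$, and split the inner integral over the intervals $(s_{j-1},s_j]$. $\Box$

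The rest of the appendix proves Lemma 2. We work under $P^0$ and drop the superscript.

**Smoothing.** By i), for $a<1$ close to one we may write $h_k=aX_k+\sqrt{1-a^2}\,W_k$. Here the $W_k$ are i.i.d. standard normal, and $\{X_k\}$ is an independent Gaussian series that again satisfies i), and v) when it is assumed. Denote its autocovariance function by $r$. Given $\{X_k\}$, the durations are independent.

For a function $f$ of a duration, put $\bar f(x)=E[f(\tau_0)\mid X_0=x]$. Let
$$w(x)^2=E\big[\{1+E(\tau_0^2\mid h_0)\}^2\mid X_0=x\big].$$
By ii), $w(X_0)$ has all moments. Differentiating the Gaussian kernel and applying the Cauchy–Schwarz inequality gives
$$|f(\tau)|\le K(1+\tau^2)\quad\Longrightarrow\quad|\bar f^{(j)}(x)|\le C_jKw(x)\ \text{ for all }j\ge0.\tag{10}$$
We say that a smooth function $f$ has *size $K$* if $\|f^{(j)}(X_0)\|_p\le C_{j,p}K$ for all $j$ and $p$.

Define $\xi(x)=E[\tau_0-\mu\mid X_0=x]$ and $\chi_u(x)=E[e^{iu(\tau_0-\mu)}\mid X_0=x]$. The function $\xi$ has size one. It has rank $m$, because $E[He_j(X_0)\mid h_0]=a^jHe_j(h_0)$. We have
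$$g_n(u)=E\Big[\bar A_u(X_0)\,\bar B_u(X_{n+1})\prod_{l=1}^n\chi_u(X_l)\Big].\tag{11}$$
Note that $|\int_0^\tau s^2e^{ius}ds|\le C\tau^2/|u|$. With (10), this gives the differentiability asserted in Lemma 2. It also gives, for $0<|u|\le1$ and $v=0,1,2$,
$$\begin{aligned}&\partial_u^v(\chi_u-1-iu\xi)\ \text{ has size }|u|^{2-v},\\ &\partial_u^v(\bar A_u+\lambda\xi)\ \text{ and }\ \partial_u^v(\bar B_u+\lambda\xi)\ \text{ have size }|u|^{1-v}.\end{aligned}\tag{12}$$

The next lemma is a standard kind of moment bound; compare Taqqu (1977) and Nourdin and Nualart (2020).

**Lemma 3.** *Let $(Y_l)$ be a centered Gaussian vector, and let $f$ be smooth with $Ef^{(j)}(Y_l)=0$ for all $l$ and all $j<q$. Then*
$$\Big\|\sum_la_lf(Y_l)\Big\|_p\le C\max_l\|f^{(q)}(Y_l)\|_p\Big(\sum_{l,l'}|a_la_{l'}|\,|\mathrm{Cov}(Y_l,Y_{l'})|^q\Big)^{1/2}.$$

**Proof:** Regard the sum as a function $\Phi$ of a standard Gaussian vector. The Gaussian Poincaré inequality $\|\Phi-E\Phi\|_p\le C\|\nabla\Phi\|_p$ holds for functions with values in a Hilbert space, with $C$ depending only on $p$ (Pisier 1986). Applying it $q$ times gives $\|\Phi\|_p\le C\|\nabla^q\Phi\|_p$. Now
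$$|\nabla^q\Phi|^2=\sum_{l,l'}a_la_{l'}f^{(q)}(Y_l)f^{(q)}(Y_{l'})\,\mathrm{Cov}(Y_l,Y_{l'})^q,$$
and Minkowski's inequality in $L^{p/2}$ completes the proof. $\Box$

Call a centered Gaussian vector $(X_0,\dots,X_{n+1})$ with unit variances *admissible* if the following hold, with constants independent of $n$.

(A1) $|\mathrm{Cov}(X_k,X_l)|\le C(1+|k-l|)^{-D}$.

(A2) For each integer $L\le n/2$, let $I_b=\{(b-1)L+1,\dots,bL\}$ for $1\le b\le M=\lfloor n/(2L)\rfloor$. Then for all real $y_k$,
$$\mathrm{Var}\Big(\sum_ky_kX_k\Big)\ge c_0^2L^{-D}\sum_b\Big(\sum_{k\in I_b}y_k\Big)^2.$$

The stationary series is admissible. To verify (A2), put $z_b=\sum_{k\in I_b}y_k$ and $\hat z(x)=\sum_bz_be^{ibx}$. Parseval's formula, the Cauchy–Schwarz inequality and i) give
$$\Big(\sum_bz_b^2\Big)^2\le C\,\mathrm{Var}\Big(\sum_ky_kX_k\Big)\int_{-\pi}^{\pi}\min(L^2,x^{-2})\,|\hat z(Lx)|^2\,|x|^{1-D}dx.$$
The part of the integral where $L|x|/2\pi\in[j,j+1]$ is at most $CL^D(1+j)^{-1-D}\sum_bz_b^2$. Summing over $j\ge0$ gives (A2).

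Fix $m'\in(m,m+1)$ with $m'D<1$. Let $\mathcal K\subset\{0,\dots,n+1\}$ contain $0$ and $n+1$ and have at most four elements, which we call *anchors*. For any site $k$, let $\rho_k$ be its distance to $\mathcal K\setminus\{k\}$. For a multi-index $\mathbf j=(j_k)_{k\in\mathcal K}$, put
$$\varpi(\mathbf j)=\prod_{k\in\mathcal K}\rho_k^{-(j_k\wedge m')D/2}.$$
Note that $\varpi(\mathbf j)\varpi(\mathbf j')\le\varpi(\mathbf j+\mathbf j')$.

**Lemma 4.** *Let $(X_0,\dots,X_{n+1})$ be admissible, let $u=\theta n^{-H}$ satisfy $|u|\le n^{-1/4}$, and put $\Psi=\prod_{l\notin\mathcal K}\chi_u(X_l)$. For $k\in\mathcal K$, let $f_k$ have size one and rank at least $j_k$, where $j_k\le m+1$. Then for $v=0,1,2$,*
$$\Big|E\Big[\prod_{k\in\mathcal K}f_k(X_k)\,\partial_\theta^v\Psi\Big]\Big|\le C\,\varpi(\mathbf j)\,(1+|\theta|)^{-p}.$$

**Proof:** We may assume that $n$ is large. For a set $I$ of sites outside $\mathcal K$, let $\Psi_I=\prod_{l\in I}\chi_u(X_l)$. Define
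$$\mathcal D_k=\sum_{l\notin\mathcal K}\mathrm{Cov}(X_k,X_l)\frac{\partial}{\partial x_l},\qquad \mathcal D^{\mathbf s}=\prod_{k\in\mathcal K}\mathcal D_k^{s_k},\qquad 0\le s_k\le m+1.$$

*Step 1: derivatives of $\Psi_I$.* Let $a_l=\prod_{k\in\mathcal K}\mathrm{Cov}(X_k,X_l)^{s_k}$, $|\mathbf s|=\sum s_k$ and $z=|\mathbf s|\wedge m'$. We claim that for $l\notin\mathcal K$,
$$|a_l|\le C\varpi(\mathbf s)\,n^{zD/2}\rho_l^{-zD}.\tag{13}$$
Let $k_0$ be an anchor nearest to $l$. Choose $z_k\in[0,s_k\wedge m']$ with $\sum z_k=z$ and $z_{k_0}=s_{k_0}\wedge m'$. Every anchor satisfies $|l-k|\ge\rho_l$, and every anchor other than $k_0$ also satisfies $|l-k|\ge\rho_k/2$. So
$$|a_l|\le C\rho_l^{-zD}\prod_k\rho_k^{-(s_k\wedge m'-z_k)D}\le C\rho_l^{-zD}\,\varpi(\mathbf s)\prod_k\rho_k^{z_kD/2},$$
which gives (13).

The function $\xi^{(|\mathbf s|)}$ has rank at least $q=(m-|\mathbf s|)_+$, and $m\le z+q\le m'$. Since $m'D<1$,
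$$\sum_{l\in I}\rho_l^{-zD}\le C|I|^{1-zD},\qquad \sup_{l'}\sum_l\rho_l^{-zD}(1+|l-l'|)^{-qD}\le Cn^{1-(z+q)D}.$$
Hence, for any weights satisfying (13), Lemma 3 yields
$$\Big\|\sum_{l\in I}a_l\,\xi^{(|\mathbf s|)}(X_l)\Big\|_p\le C\varpi(\mathbf s)\,n^H(|I|/n)^c,\qquad \sum_l|a_l|\le C\varpi(\mathbf s)\,n.\tag{14}$$

Let $\Omega=\{\max_lw(X_l)\le n^{1/8}\}$, so that $P(\Omega^c)=O(n^{-p})$. On $\Omega$ we have $|\chi_u(X_l)-1|\le C|u|w(X_l)\le1/2$. Wherever $|\chi_u(x)-1|\le1/2$, (10) and the chain rule give
$$\log\chi_u(x)=iu\xi(x)+R_u(x),\qquad |\partial_u^v\partial_x^jR_u(x)|\le C|u|^{2-v}w(x)^C.\tag{15}$$
So on $\Omega$,
$$\partial_\theta^v\mathcal D^{\mathbf s}\sum_{l\in I}\log\chi_u(X_l)=\partial_\theta^v\Big(i\theta\,n^{-H}\sum_{l\in I}a_l\,\xi^{(|\mathbf s|)}(X_l)\Big)+\mathcal R,\tag{16}$$
where $\|\mathcal R1_\Omega\|_p\le C(1+\theta^2)\varpi(\mathbf s)n^{1-2H}$.

A derivative of $\Psi_I$ is $\Psi_I$ times a polynomial in the quantities (16), and $|\Psi_I|\le1$. Off $\Omega$, it is bounded by a power of $C\sum_lw(X_l)$, which contributes $O(n^{-p})$ to any fixed norm. Therefore
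$$\|\partial_\theta^v\mathcal D^{\mathbf s}\Psi_I\|_p\le C(1+|\theta|)^{C}\varpi(\mathbf s),\tag{17}$$
where the power of $1+|\theta|$ does not depend on $p$.

*Step 2: integration by parts.* We use Stein's identity and the Ornstein–Uhlenbeck semigroup $P_s$ (see Nourdin and Peccati 2012). If $f$ has size one and rank at least $j\ge1$, then $\tilde f=\int_0^\infty e^{-s}P_sf'\,ds$ has size one and rank at least $j-1$, and $x\tilde f-\tilde f'=f$. Thus, for a smooth function $\Phi$ of the other coordinates,
$$E[f(X_k)\Phi]=E\Big[\tilde f(X_k)\sum_{l\ne k}\mathrm{Cov}(X_k,X_l)\,\partial_l\Phi\Big].$$

Apply this at an anchor $k$ with $j_k\ge1$. In each resulting term, $j_k$ drops by one, and one of two things happens:

- $\mathcal D_k$ is applied to $\Psi$.
- Another anchor function $f_{k'}$ is differentiated. This lowers $j_{k'}$ by at most one and produces a factor bounded by $C(\rho_k\rho_{k'})^{-D/2}$.

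Let $\mathbf s$ record the derivatives applied to $\Psi$ so far, and $\mathbf j$ the current ranks. In either case, the absolute value of the coefficient times $\varpi(\mathbf s+\mathbf j)$ increases by at most a constant factor. After finitely many steps all $j_k$ are zero. It therefore suffices to prove that, for $f_k$ of size one,
$$\Big|E\Big[\prod_kf_k(X_k)\,\partial_\theta^v\mathcal D^{\mathbf s}\Psi\Big]\Big|\le C\varpi(\mathbf s)(1+|\theta|)^{-p}.\tag{18}$$
For bounded $\theta$ this follows from (17), so let $|\theta|$ be large.

*Step 3: decay in $\theta$.* Take $L=\lceil|u|^{-1/H}\rceil$. Then $1\le|u|L^H\le2$, $L\ge n^{1/4}$, and the number of blocks in (A2) is $M\asymp|\theta|^{1/H}$. By (A2), we may represent the vector as
$$X_l=\tilde X_l+c_0L^{-D/2}Z_b\quad(l\in I_b),\qquad X_l=\tilde X_l\quad\text{elsewhere},$$
where the $Z_b$ are i.i.d. standard normal and independent of the Gaussian vector $\tilde X$. Discard the blocks that contain an anchor.

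By Taylor's formula, $u\sum_{l\in I_b}\xi(X_l)$ is a real polynomial in $Z_b$ of degree less than $m$, with $\tilde X$-measurable coefficients, plus
$$uL^Hc_0^mZ_b^m\int_0^1\frac{(1-s)^{m-1}}{(m-1)!}\;\frac1L\sum_{l\in I_b}\xi^{(m)}(Y_l^s)\,ds,\qquad Y_l^s=\tilde X_l+sc_0L^{-D/2}Z_b.$$
Within the block, the $Y_l^s$ satisfy (A1) and have common variance $1-(1-s^2)c_0^2L^{-D}\in[1/2,1]$. Their density is therefore at most $\sqrt2$ times the standard normal density, and $E\xi^{(m)}(Y_l^s)=E\xi^{(m)}(X_0)+O(L^{-D})$. By Lemma 3 with $q=1$, the average over $l$ is within $CL^{-D/2}$ of $E\xi^{(m)}(X_0)\neq0$ in $L^p$.

The remainders in (15) contribute $O(u^2L)=O(L^{1-2H})$. Hence
$$\|\Psi_{I_b}-e^{iQ_b(Z_b)}\|_p\le CL^{-c},\tag{19}$$
with $c$ independent of $p$. Here $Q_b$ is a real polynomial of degree $m$ with $\tilde X$-measurable coefficients. The modulus of its leading coefficient lies in a fixed compact subset of $(0,\infty)$.

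For all such polynomials $Q$, $|Ee^{iQ(Z)}|\le1-2c_1$ for a fixed $c_1>0$. To see this, choose a step $\eta$ for which the $m$-th difference of $Q$ is identically $\pm\pi$. This $\eta$ is bounded above and below. For any real $x$ and $\phi$, at least one of the numbers $Q(x+j\eta)-\phi$, $0\le j\le m$, is at distance at least $\pi2^{-m}$ from $2\pi\mathbb Z$. Integrating over $x\in[0,\eta]$ bounds $E[1-\cos(Q(Z)-\phi)]$ below, uniformly in $Q$ and $\phi$.

By (19) and Markov's inequality, outside an $\tilde X$-measurable event of probability $O(n^{-p})$, every retained block satisfies
$$|E[\Psi_{I_b}\mid\tilde X]|\le1-c_1.$$

Factor $\Psi$ into the retained blocks and one remaining factor, and expand $\partial_\theta^v\mathcal D^{\mathbf s}\Psi$ by Leibniz's rule. There are at most $(M+1)^C$ terms, each with a bounded number of differentiated factors. In each term, condition on $\tilde X$ and on the $Z_b$ of the discarded or differentiated blocks. The other blocks are then independent. By (17) and Hölder's inequality, the left side of (18) is at most
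$$C(M+1)^C(1+|\theta|)^C\,\varpi(\mathbf s)\,\{(1-c_1)^M+n^{-p}\},$$
where the powers of $M+1$ and $1+|\theta|$ do not depend on $p$. Since $M\asymp|\theta|^{1/H}$, $|\theta|\le n$, and $p$ is arbitrary, (18) follows. $\Box$

**Proof of Lemma 2:**

Lemma 3, applied to a smooth bump function, shows that outside an event of probability $O(n^{-p})$, at least $cn$ of the sites $l\le n$ have $|X_l|\le1$. Since $E[e^{-\tau_0}\mid X_0=x]\le1-c$ for $|x|\le1$, we get $P(S_n\le t)\le e^tEe^{-S_n}\le Ce^tn^{-p}$. So $U$ is finite on bounded sets.

a) Let $(h',\tau')$ be an independent copy of $(h_0,\tau_0)$. For $R$ large and all $u$,
$$E\big[1-\cos u(\tau_0-\tau');\ |h_0|,|h'|\le R\big]\ge c\min(u^2,1).$$
For small $|u|$ this holds because $\tau_0$ is nondegenerate. For the remaining $u$ it follows from iv), which implies $\sup_{|u|\ge u_0}|Ee^{iu\tau_0}|<1$ for every $u_0>0$.

For $|x|\le1$, the density of $h_0$ given $X_0=x$ is bounded below on $[-R,R]$. Hence $1-|\chi_u(x)|^2\ge c\min(u^2,1)$ for $|x|\le1$.

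Now differentiate (11) at most twice in $u$, with $|u|\ge n^{-1/4}$. There are $O(n^2)$ terms. Each endpoint factor and each differentiated factor is bounded by $Cn^{1/4}w(X_l)$. Outside an event of probability $O(n^{-p})$, the other factors have product at most $(1-cn^{-1/2})^{cn-2}$ in modulus. This proves a).

b) Apply Lemma 4 to (11) with $\mathcal K=\{0,n+1\}$. By (12), each endpoint function is $-\lambda\xi$ plus a remainder whose $v$-th derivative in $\theta$ has size $n^{-H}|\theta|^{1-v}$. In Lemma 4, an anchor carrying $\xi$ contributes $n^{-mD/2}$. An anchor carrying the remainder, with rank bound zero, contributes $n^{-mD/2}n^{-2d}|\theta|^{1-v}$. Leibniz's rule gives b).

c) Fix $\theta$. Write $\xi=c_mHe_m+\xi_1$, where $\xi_1$ has rank at least $m+1$. As in b), and since $m'>m$, Lemma 4 gives
$$F_n(\theta)=\lambda^2c_m^2\,n^{mD}E[He_m(X_0)He_m(X_{n+1})\Psi]+o(1).$$
By Gaussian integration by parts, the expectation equals
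$$\sum_{j=0}^mj!\binom mj^2r(n+1)^j\,E\big[\mathcal D_0^{m-j}\mathcal D_{n+1}^{m-j}\Psi\big].$$
For $0\le j,k\le m$, define
$$T_n^{jk}=n^{-H+(j+k)D/2}\sum_{l=1}^nr(l)^j\,r(n+1-l)^k\,\xi^{(j+k)}(X_l).$$
These variables are bounded in every $L^p$, by (14). Since $n^Dr(n+1)$ converges, (16) shows that
$$F_n(\theta)=E\big[e^{i\theta T_n^{00}}\,\mathcal P\big((T_n^{jk})_{j,k}\big)\big]+o(1)$$
for a polynomial $\mathcal P$ that does not depend on $n$.

It remains to show that $T_n^{jk}-T_{n'}^{jk}\to0$ in every $L^p$. Fix a small $\eta>0$. For $\eta n\le l\le(1-\eta)n$, the weights in the two sums have ratio $1+o(1)$ uniformly, so (14) bounds this part of the difference by $o(1)$. The remaining indices contribute $O(\eta^c)$, again by (14). Letting $\eta\to0$ proves c).

d) If $|u|>(n+1)^{-1/4}$, both $g_n(u)$ and $g_{n+1}(u)$ are $O(n^{-p})$ by a) and b). Otherwise we use Lemma 4, in which the factor $(1+|\theta|)^{-p}$ absorbs all powers of $\theta$. By (12), and since $H>mD/2$, an anchor $k$ contributes at most a constant times the following.

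| Function at the anchor | Contribution |
|---|---|
| $\bar A_u$ or $\bar B_u$ | $\rho_k^{-mD/2}$ |
| $\bar A_u'$ or $\bar B_u'$ | $\rho_k^{-(m-1)D/2}$ |
| $\chi_u-1$ | $n^{-H}\rho_k^{-mD/2}$ |
| $\chi_u'$ | $n^{-H}\rho_k^{-(m-1)D/2}$ |

Here primes denote derivatives in $x$.

Let $s=\lfloor n/2\rfloor$. In the representation (11) of $g_{n+1}$, write $\chi_u(X_{s+1})=1+(\chi_u(X_{s+1})-1)$. The second part has three anchors at mutual distances of order $n$, so it is $O(n^{-H-3mD/2})=O(n^{-1-mD})$.

The first part is the expectation of
$$\Xi(x_0,\dots,x_{n+1})=\bar A_u(x_0)\,\bar B_u(x_{n+1})\prod_{l=1}^n\chi_u(x_l)$$
at the vector $(X_0,\dots,X_s,X_{s+2},\dots,X_{n+2})$, while $g_n(u)$ is the expectation of $\Xi$ at $(X_0,\dots,X_{n+1})$. Both vectors are admissible, because the blocks in (A2) lie in $[1,s]$. Hence so is every Gaussian vector whose covariance is a convex combination of theirs. Write $E_\eta$, $0\le\eta\le1$, for the corresponding expectations. By Gaussian interpolation and v), the two expectations of $\Xi$ differ by at most
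$$C\sum_{0\le k\le s<l\le n+1}(l-k)^{-1-D}\sup_\eta|E_\eta\,\partial_k\partial_l\Xi|.$$
Apply Lemma 4 with $\mathcal K=\{0,k,l,n+1\}$, and consider four cases.

1. If $1\le k$, $l\le n$ and $l-k\le n/4$, then $\rho_0,\rho_{n+1}\asymp n$ and $\rho_k,\rho_l\asymp l-k$. At most $j$ pairs have $l-k=j$. The total is at most
$$Cn^{-2H-mD}\sum_{j\le n}j^{-mD}.$$

2. If $1\le k$, $l\le n$ and $l-k>n/4$, then $\rho_0,\rho_k\asymp k$ and $\rho_l,\rho_{n+1}\asymp n+1-l$. The total is at most
$$Cn^{-2H-1-D}\Big(\sum_{k\le n}k^{-(2m-1)D/2}\Big)^2.$$

3. If exactly one of $k,l$ is an endpoint, the total is at most
$$Cn^{-1-D}\,n^{-(m-1)D/2}\,n^{-H}\sum_{k\le n}k^{-(2m-1)D/2}.$$

4. The pair $(0,n+1)$ contributes at most $Cn^{-1-D}n^{-(m-1)D}$.

Since $2H=2-mD$ and $mD<1$, each of these four quantities is $O(n^{-1-mD})$. This proves d). $\Box$
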